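\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\ga{\mathfrak{a}}
\newcommand\g{\mathfrak{g}}
\newcommand\gl{\mathfrak{l}}
\newcommand\gm{\mathfrak{m}}
\newcommand\gp{\mathfrak{p}}
\newcommand\gs{\mathfrak{s}}
\newcommand\bA{\mathbf{A}}
\newcommand\bD{\mathbf{D}}
\newcommand\bG{\mathbf{G}}
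\newcommand\bH{\mathbf{H}}
\newcommand\bL{\mathbf{L}}
\newcommand\bP{\mathbf{P}}
\newcommand\bQ{\mathbf{Q}}
\newcommand\bU{\mathbf{U}}
\newcommand\bW{\mathbf{W}}
\newcommand\bX{\mathbf{X}}
\newcommand\bY{\mathbf{Y}}
\newcommand\HH{\mathcal{H}}
\newcommand\TT{\mathcal{T}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Prob{\operatorname{Prob}}
\newcommand\Res{\operatorname{Res}}
\newcommand\Sub{\operatorname{Sub}}
\newcommand\supp{\operatorname{supp}}
\newcommand\eps{\varepsilon}
\newcommand\ee{\nopagebreak\mbox{\ }\hfill$\diamond$}

\begin{document}

\title{Isotropy fibers and Baggett's conjecture for Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given an action of a connected Lie group whose stabilizers have amenable groups of components, we compute the isotropy fibers of intersections of induced ideals in the full crossed product. The group, the action and the stabilizers may all be nonamenable. We use this to (a) prove Baggett's conjecture on the topology of the unitary dual for connected Lie groups and their closed abelian normal subgroups; (b) classify the ideals of the crossed product when the orbits are locally closed. Similar results hold for $p$-adic algebraic groups. The main step is a uniform amenability at infinity of homogeneous spaces, obtained by resolution of singularities.
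\end{abstract}

\maketitle

\section*{Introduction}

Christensen and Neshveyev~\cite{CN} attached to an ideal in the C$^*$-algebra of an \'etale groupoid its isotropy fibers, which are ideals in the C$^*$-algebras of the isotropy groups. They control these fibers by an argument going back to~\cite{AS}: a state concentrated at a unit remains concentrated there when it is extended to a larger algebra, so the extension again comes from the isotropy group, see \cite[Propositions~2.13 and~4.7]{CN}. In this paper we apply this idea to a problem about nondiscrete groups, that of describing the topology in Mackey's theory of induced representations.

Let a locally compact group $G$ act on a locally compact space $X$, both second countable. A point $x\in X$ and an irreducible representation $\pi$ of its stabilizer $G_x$ define an irreducible representation $\Ind(x,\pi)$ of the full crossed product $C_0(X)\rtimes G$. If the orbits are locally closed, there are no others. Fell~\cite{Fel} introduced a topology on the pairs $(S,\sigma)$, where $S\subset G$ is a closed subgroup and $\sigma\in\hat S$, and showed that induction is continuous. This gives a sufficient condition for the convergence $\Ind(x_n,\pi_n)\to\Ind(x,\pi)$:
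\begin{itemize}
\item[(B)] every subsequence has a further subsequence $(x_{n_i},\pi_{n_i})_i$ for which there are elements $g_i\in G$, a closed subgroup $S\subset G_x$ and $\sigma\in\hat S$ such that
$$
g_ix_{n_i}\to x,\qquad g_i\cdot(G_{x_{n_i}},\pi_{n_i})\to(S,\sigma),\qquad \pi\prec\Ind^{G_x}_S\sigma.
$$
\end{itemize}
Here $\prec$ denotes weak containment. In 1968 Baggett~\cite{Bag} proved that this rule describes the dual of a semidirect product of an abelian group by a compact one, and he conjectured a description of this kind for noncompact extensions \cite[Conjecture~2]{Bag}. By Baggett's conjecture we will mean the necessity of (B), the basic case being that of the dual $X=\hat N$ of an abelian normal subgroup $N\subset G$. See~\cite{CN3} for a discussion of its version for groupoids.

The topology has been described for continuously varying stabilizers by Glimm~\cite{Gli}, for stabilizers contained in one abelian subgroup by Williams~\cite{W81}, and for proper actions by Echterhoff--Emerson~\cite{EE} and Neumann~\cite{Neu}. Van Wyk and Williams~\cite{vWW} treated further cases with abelian isotropy, and Christensen and Neshveyev~\cite{CN2,CN3} treated amenable \'etale groupoids with isotropy of local polynomial growth. In all these results the stabilizers are either continuous or amenable. A linear action of a noncompact semisimple group typically has neither property. Moreover, without amenability condition (B) is not necessary in general, even for actions of $\mathrm{PSL}_2(\R)$ with compact orbits (Example~\ref{ex:tower}). Our main result shows that for connected Lie groups such a failure can only come from the groups of components of the stabilizers.

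\begin{mainthm}\label{thm:A}
Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $G$ is a Lie group acting continuously on a locally compact space $X$, and the groups $G/G^\circ$ and $G_y/G_y^\circ$, $y\in X$, are amenable;
\item[(ii)] $G=\bG(k)$ for a linear algebraic group $\bG$ over a finite extension $k$ of $\Q_p$, and $X$ is a locally closed invariant subset of the projective space of a $k$-rational representation of $\bG$.
\end{enumerate}
Then $\Ind(x_n,\pi_n)\to\Ind(x,\pi)$ in the spectrum of $C_0(X)\rtimes G$ if and only if {\rm(B)} holds.
\end{mainthm}

Case (i) includes all algebraic actions of real algebraic groups. When the orbits are locally closed we also get a classification of the ideals of $C_0(X)\rtimes G$, see Corollary~\ref{cor:ideals}. For group extensions the assumption on the stabilizers turns out to be automatic.

\begin{mainthm}\label{thm:B}
Assume $G$ is a connected Lie group, or more generally a Lie group with $G/G^\circ$ amenable, and $N\subset G$ is a closed abelian normal subgroup. Let $\chi_n,\chi\in\hat N$, and let $\pi_n$ and $\pi$ be irreducible representations of $G_{\chi_n}$ and $G_\chi$ that restrict on $N$ to multiples of $\chi_n$ and $\chi$. Then $\Ind^G_{G_{\chi_n}}\pi_n\to\Ind^G_{G_\chi}\pi$ in $\hat G$ if and only if {\rm(B)} holds for $x_n=\chi_n$ and $x=\chi$.

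The same is true if $G=\bG(k)$ is as in Theorem~\ref{thm:A}(ii) and $N$ is the group of $k$-points of an abelian unipotent normal $k$-subgroup.
\end{mainthm}

If $N$ is regularly embedded, that is, the orbits in $\hat N$ are locally closed, this describes the topology on all of $\hat G$. We do not decide the conjecture for arbitrary locally compact groups, see Question~\ref{que}.

To prove these theorems we enlarge $X$ by a compact $G$-space that records limits of stabilizers, and extend $\Ind(x,\pi)$ to the larger crossed product. As in~\cite{CN}, the extension stays over the orbit of $x$. If the action on the compact space is amenable modulo the recorded subgroups, the extension is weakly contained in a representation induced from one of them. We call a family of subgroups admitting such a space \emph{coamenable at infinity}, see Definition~\ref{def:coamenable}. The heart of the paper is the following result.

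\begin{mainthm}\label{thm:C}
Assume $G$ is a Lie group with $G/G^\circ$ amenable. Then the family of all closed subgroups $S\subset G$ with $S/S^\circ$ amenable is coamenable at infinity.
\end{mainthm}

The difficulty is that in a compactification of a family of homogeneous spaces the stabilizer of a boundary point can be much larger than the limit of the nearby stabilizers. We show that if the boundary is a divisor with simple normal crossings, the excess has no semisimple part. The idea of shrinking stabilizers by blowing up is taken from Reichstein--Youssin~\cite{RY}, who dealt with generically free actions; see also~\cite[Section~5]{BG}.

Sections~\ref{sec:fields} and~\ref{sec:fibers} contain the operator algebraic part of the argument. Theorem~\ref{thm:C} and its $p$-adic counterpart are proved in Section~\ref{sec:infinity}, and Theorems~\ref{thm:A} and~\ref{thm:B} in Section~\ref{sec:duals}.

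\bigskip

\section{Preliminaries}

Locally compact groups and spaces, including Lie groups, are assumed to be Hausdorff and second countable. Representations act on separable Hilbert spaces, and ideals are closed and two-sided.

The support $\supp L$ of a representation $L$ of a separable C$^*$-algebra is the closed subset of the spectrum formed by the irreducible representations weakly contained in $L$. The support of a direct integral is the smallest closed set containing the supports of almost all integrands.

\subsection{The space of subgroups}

For the facts in this subsection see \cite{Fel} and \cite[Section~8.4 and Appendix~H]{W07}. Let $G$ be a locally compact group with left Haar measure $dg$. The modular function is normalized by $\int f(gh)dg=\Delta_G(h)^{-1}\int f(g)dg$.

The set $\Sub(G)$ of closed subgroups is a compact metrizable space, in which $S_n\to S$ if and only if every element of $S$ is a limit of elements $t_n\in S_n$ and all cluster points of sequences $t_n\in S_n$ lie in $S$. The group acts on it by $g\cdot S:=gSg^{-1}$. We fix left Haar measures $\beta^S$ on the groups $S$ such that $S\mapsto\int f\,d\beta^S$ is continuous for $f\in C_c(G)$. The identity
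$$
\int f\,d\beta^{g\cdot S}=c(g,S)\int f(gtg^{-1})\,d\beta^S(t)
$$
defines a continuous positive cocycle $c$ on $G\times\Sub(G)$, and $c(t,S)=\Delta_S(t)^{-1}$ for $t\in S$. In particular, $\delta_S(t):=\Delta_S(t)/\Delta_G(t)$ is a continuous conjugation invariant function on
$$
\Sigma:=\{(S,t)\in\Sub(G)\times G: t\in S\}.
$$

We also fix a Borel function $\rho\ge0$ on $G\times\Sub(G)$ such that $\int\rho(gt,S)\,d\beta^S(t)=1$ for all $g$ and $S$. For example, take nonnegative functions $f_i\in C_c(G)$, $i\ge1$, without common zeros and put $\rho(g,S):=f_i(g)/\int f_i(gt)\,d\beta^S(t)$, where $i$ is the first index for which the denominator is nonzero.

Fell's subgroup algebra $C^*(\Sigma)$ is the enveloping C$^*$-algebra of $C_c(\Sigma)$ with fiberwise convolution. A unitary representation $\sigma$ of $S$ defines the representation $b\mapsto\int b(S,t)\sigma(t)\,d\beta^S(t)$ of $C^*(\Sigma)$, denoted by $(S,\sigma)$. The spectrum $\hat\Sigma$ of $C^*(\Sigma)$ consists of the pairs $(S,\sigma)$ with $\sigma\in\hat S$, and its topology is the one used in (B). The group $G$ acts on $C^*(\Sigma)$ by automorphisms in such a way that $g\cdot(S,\sigma)=(g\cdot S,\sigma(g^{-1}\cdot g))$.

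\smallskip

For a finite signed measure $m$ on $G$, denote by $\|m\|_S$ the total variation of its image in $S\backslash G$, and by $gm$ its left translate. Then $\|gm\|_{g\cdot S}=\|m\|_S$. Spaces of probability measures are given the weak topology.

\begin{lemma}\label{lem:lsc}
The function $(S,m,m')\mapsto\|m-m'\|_S$ on $\Sub(G)\times\Prob(G)^2$ is lower semicontinuous.
\end{lemma}

\begin{proof}
For real $f\in C_c(G)$, let $f^S(g)$ be the truncation of $\int f(t^{-1}g)\,d\beta^S(t)$ to $[-1,1]$. This is a bounded continuous function of $(S,g)$, so $\int f^Sd(m-m')$ is continuous in $(S,m,m')$. For fixed $S$ the functions $f^S$ exhaust the real unit ball of $C_c(S\backslash G)$. Hence $\|m-m'\|_S$ is the supremum of these integrals.
\end{proof}

\subsection{Induced representations}

Assume $X$ is a locally compact $G$-space, $x\in X$, $S\subset G_x$ is a closed subgroup and $\sigma$ is a unitary representation of $S$ on $\HH_\sigma$. We realize $\Ind^G_S\sigma$ by left translations on the space of Borel functions $\xi\colon G\to\HH_\sigma$ such that
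\begin{equation}\label{eq:ind}
\xi(gt)=\delta_S(t)^{1/2}\sigma(t)^{-1}\xi(g)\quad(t\in S),\qquad \|\xi\|^2:=\int\rho(g,S)\|\xi(g)\|^2dg<\infty.
\end{equation}
The representation $\Ind(x,S,\sigma)$ of $C_0(X)\rtimes G$ on this space is given by
$$
\big(\Ind(x,S,\sigma)(f)\xi\big)(g)=\int f(h,gx)\xi(h^{-1}g)\,dh,\qquad f\in C_c(G\times X).
$$
We abbreviate $\Ind(x,G_x,\pi)$ to $\Ind(x,\pi)$. We will use the following standard facts, see \cite[Chapters~4, 5 and~8]{W07}.
\begin{enumerate}
\item[(I1)] Induction preserves direct sums and weak containment, conjugate triples induce equivalent representations, and $\Ind(x,S,\sigma)$ is equivalent to $\Ind(x,\Ind^{G_x}_S\sigma)$.
\item[(I2)] If $\pi$ is irreducible, then so is $\Ind(x,\pi)$. If the orbits are locally closed, then every irreducible representation of $C_0(X)\rtimes G$ has this form.
\item[(I3)] (Imprimitivity theorem.) For $X=G/K$ and representations $\pi$ and $\pi'$ of $K$, we have $\Ind(eK,\pi)\prec\Ind(eK,\pi')$ if and only if $\pi\prec\pi'$.
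\end{enumerate}

Consider the closed invariant subset
$$
\TT(X):=\{(x,S,\sigma)\in X\times\hat\Sigma: S\subset G_x\}
$$
of the spectrum of $C_0(X)\otimes C^*(\Sigma)$. The next lemma is Fell's continuity of induction \cite[Theorem~4.2]{Fel} in the form we need.

\begin{lemma}\label{lem:continuity}
For every $a\in C_0(X)\rtimes G$, the set $\{\omega\in\TT(X):(\Ind\omega)(a)=0\}$ is closed.
\end{lemma}

\begin{proof}
Let $B$ be the quotient of $C_0(X)\otimes C^*(\Sigma)$ with spectrum $\TT(X)$. For $F\in C_c(G)$ and $\omega=(x,S,\sigma)$, define an operator $V_F$ from $\HH_\sigma$ into the space~\eqref{eq:ind} by
$$
(V_Fv)(g):=\int F(gt)\delta_S(t)^{-1/2}\sigma(t)v\,d\beta^S(t).
$$
Then $V_F^*\xi=\int\overline{F(g)}\xi(g)\,dg$. It follows that $\|V_F\|$ is bounded uniformly in $\omega$ and that the ranges of the operators $V_F$ span a dense subspace. For $f\in C_c(G\times X)$ we have $V_F^*(\Ind\omega)(f)V_F=\omega(b)$, where $b\in C_c(X\times\Sigma)$ is given by
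$$
b(x,S,t)=\delta_S(t)^{-1/2}\iint\overline{F(g)}f(h,gx)F(h^{-1}gt)\,dh\,dg.
$$
Therefore $f\mapsto b$ extends to a bounded map $\vartheta_F\colon C_0(X)\rtimes G\to B$ satisfying $\omega(\vartheta_F(a))=V_F^*(\Ind\omega)(a)V_F$. Thus $(\Ind\omega)(a)=0$ if and only if $\omega$ kills $\vartheta_F(a^*a)$ for all $F$, which is a closed condition.
\end{proof}

\subsection{Isotropy fibers}

For an ideal $I\subset C_0(X)\rtimes G$ and $x\in X$, we define the \emph{isotropy fiber} $I_x\subset C^*(G_x)$ as the intersection of the kernels of all representations $\pi$ of $G_x$ such that $\Ind(x,\pi)$ vanishes on $I$. By (I1), for every representation $\pi$ of $G_x$ we have
\begin{equation}\label{eq:fiber}
I\subset\ker\Ind(x,\pi)\quad\text{if and only if}\quad I_x\subset\ker\pi.
\end{equation}
For discrete $G$ this agrees with the definition in~\cite{CN}, by \cite[Corollary~2.7]{CN}. The family $(I_x)_x$ is invariant, in the sense that conjugation by $g$ carries $I_x$ onto $I_{gx}$.

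\bigskip

\section{Fields of subgroups}\label{sec:fields}

In this section we restrict a covariant representation to a continuously varying family of subgroups and then induce it back. This method is familiar from the work on the Effros--Hahn conjecture by Sauvageot~\cite{Sau}, Gootman--Rosenberg~\cite{GR} and Renault~\cite{Ren}. We give complete proofs, since our subgroups are not the stabilizers and our actions are not amenable.

\begin{defn}\label{def:coamenable}
A \emph{field of subgroups} over a locally compact $G$-space $Y$ is a continuous equivariant map $Y\to\Sub(G)$, $y\mapsto S_y$, such that $S_y\subset G_y$. It is \emph{coamenable} if for every $\varpi\in\Prob(G\times Y)$ and $\eps>0$ there is a Borel map $m\colon Y\to\Prob(G)$ such that
$$
\int\|g\,m(g^{-1}y)-m(y)\|_{S_y}\,d\varpi(g,y)<\eps.
$$
A subset of $\Sub(G)$ is \emph{coamenable at infinity} if it is contained in the range of a coamenable field over a compact space.
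\end{defn}

For the family consisting of the trivial subgroup this is a measurable version of amenability at infinity of $G$, cf.~\cite{AD}. Note that the pullback of a coamenable field along a continuous equivariant map is coamenable.

\smallskip

Fix a field of subgroups over $Y$ and write $\beta^y$ for $\beta^{S_y}$ and $\delta_y$ for $\delta_{S_y}$. Let $L$ be a nondegenerate representation of $C_0(Y)\rtimes G$, given by a covariant pair $(M,u)$. By the disintegration theorem, see \cite[Chapters~7 and~8]{W19}, we may assume that $L$ acts on $\int^\oplus\HH_y\,d\mu(y)$ for a quasi-invariant probability measure $\mu$, that $M$ is the action by multiplication, and that
$$
(u_g^{-1}v)(y)=D(g,y)^{1/2}U(g,y)^{-1}v(gy).
$$
Here the unitaries $U(g,y)\colon\HH_y\to\HH_{gy}$ and the numbers $D(g,y)>0$ are Borel in $(g,y)$ and satisfy the cocycle identities everywhere, and $\int f(gy)D(g,y)\,d\mu(y)=\int f\,d\mu$. Then $\sigma_y(t):=U(t,y)$ is a Borel, hence continuous, unitary representation of $S_y$. Define a representation of $C_0(Y)\otimes C^*(\Sigma)$ by
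$$
\Res L:=\int^\oplus(y,S_y,\sigma_y)\,d\mu(y).
$$
Its support is contained in the closed set $\{(y,S,\sigma):S=S_y\}\subset\TT(Y)$.

\begin{lemma}\label{lem:modular}
For $\mu$-almost every $y$ we have $D(t,y)=\delta_y(t)$ for all $t\in S_y$.
\end{lemma}

\begin{proof}
On the set of triples $(y,g,t)$ with $t\in S_y$, consider the measure $d\nu:=d\beta^y(t)\,dg\,d\mu(y)$ and the involution $\iota(y,g,t):=(y,gt,t^{-1})$. For Borel $\Phi\ge0$ we have
$$
\int\Phi\circ\iota\,d\nu=\int\Phi\,\delta_y(t)^{-1}d\nu.
$$
In the coordinates $y'=gy$, $g$, $t'=gtg^{-1}$ the involution is $(y',g,t')\mapsto(y',t'g,t'^{-1})$. Hence the measure $d\nu':=d\beta^{y'}(t')\,dg\,d\mu(y')$ satisfies
$$
\int\Phi\circ\iota\,d\nu'=\int\Phi\,\Delta_{S_y}(t)^{-1}d\nu'.
$$
But $d\nu'=F(g,y)\,d\nu$ for the cocycle $F(g,y):=D(g,y)c(g,S_y)$, and $F(gt,y)=F(g,y)F(t,y)$. Comparing the two formulas we get $F(t,y)\delta_y(t)^{-1}=\Delta_{S_y}(t)^{-1}$, that is, $D(t,y)=\delta_y(t)$, for $\nu$-almost all triples. For fixed $y$ both sides are homomorphisms in $t$, so if they agree almost everywhere on $S_y$, they agree everywhere.
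\end{proof}

\begin{lemma}\label{lem:res}
The representation $\Res L$ has the following properties.
\begin{enumerate}
\item Assume $\Omega\subset\TT(Y)$ is an invariant set of triples of the form $(y,S_y,\sigma)$ and $L$ vanishes on $\bigcap_{\omega\in\Omega}\ker\Ind\omega$. Then $\supp\Res L\subset\overline\Omega$.
\item If $L$ is irreducible, then $\supp\Res L$ is the closure of one $G$-orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $b\in C_c(Y\times\Sigma)$ and $f\in C_c(G\times Y)$, define $b\cdot f\in C_c(G\times Y)$ by
$$
(b\cdot f)(g,y):=\int b(y,S_y,t)\delta_y(t)^{1/2}f(t^{-1}g,y)\,d\beta^y(t).
$$
We have $(L(f)v)(y)=\int f(g,y)(u_gv)(y)\,dg$. By Lemma~\ref{lem:modular}, for almost every $y$,
$$
(u_{tg}v)(y)=\delta_y(t)^{-1/2}\sigma_y(t)(u_gv)(y)\qquad(t\in S_y,\ g\in G).
$$
Hence
\begin{equation}\label{eq:res}
L(b\cdot f)=(\Res L)(b)L(f).
\end{equation}
Applying this to a faithful representation we get $\|b\cdot f\|\le\|b\|\,\|f\|$. So the product and identity~\eqref{eq:res} extend to $b\in C_0(Y)\otimes C^*(\Sigma)$ and $f\in C_0(Y)\rtimes G$.

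For $\omega=(y,S_y,\sigma)$, the equivariance condition in~\eqref{eq:ind} gives
$$
\big((\Ind\omega)(b\cdot f)\xi\big)(g)=(g\cdot\omega)(b)\big((\Ind\omega)(f)\xi\big)(g)\quad\text{for almost all }g,
$$
first for compactly supported $b$ and $f$ and then in general by continuity. Thus, if $b$ is killed by all elements of $\Omega$, then $b\cdot f\in\bigcap_{\omega\in\Omega}\ker\Ind\omega$ for every $f$. By~\eqref{eq:res} we get $(\Res L)(b)=0$.

\smallskip

(2) The unitary $U(g,y)$ intertwines $g\cdot(S_y,\sigma_y)$ and $(S_{gy},\sigma_{gy})$, so $(\Res L,u)$ is a covariant pair. In particular, $\supp\Res L$ is invariant. If $J\subset C_0(Y)\otimes C^*(\Sigma)$ is an invariant ideal, then the essential subspace of $(\Res L)(J)$ is invariant under $M$ and $u$, so it is zero or the whole space. Therefore the product of two invariant ideals not killed by $\Res L$ is not killed either. This means that every nonempty invariant relatively open subset of $\supp\Res L$ is dense. Being the spectrum of a separable C$^*$-algebra, $\supp\Res L$ is a second countable Baire space. The saturations of the nonempty sets of a countable base therefore have a common point, and its orbit is dense.
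\end{proof}

\begin{prop}\label{prop:average}
Assume the field is coamenable and $L$ is irreducible. Then $L\prec\Ind\omega$ for some $\omega\in\supp\Res L$.
\end{prop}

\begin{proof}
For $y\in Y$ put $\rho_y(g):=\rho(g,g^{-1}\cdot S_y)$ and $c_y(g):=c(g,g^{-1}\cdot S_y)$. For a function $\phi$ on $G$ put
$$
(P_y\phi)(g):=\int\phi(gt)\,d\beta^{g^{-1}y}(t)=c_y(g)^{-1}\int\phi(tg)\,d\beta^y(t).
$$
Then $P_y\phi$ is left $S_y$-invariant and $P_y\rho_y=1$. As $c_y(tg)=\Delta_{S_y}(t)^{-1}c_y(g)$ for $t\in S_y$, the substitutions $g\mapsto t^{-1}g$ and $t\mapsto t^{-1}$ show that $\int\rho_yP_y\phi\,dg=\int\phi\,P_y\rho_y\,dg$. Hence, for real integrable $\phi$,
\begin{equation}\label{eq:P}
\int\rho_yP_y\phi\,dg=\int\phi\,dg,\qquad\int\rho_y|P_y\phi|\,dg\le\|\phi\,dg\|_{S_y}.
\end{equation}
The inequality is obtained by applying the equality to the product of $\phi$ and the sign of $P_y\phi$.

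Fix a probability density $\phi_0\in C_c(G)$. Given a Borel map $m\colon Y\to\Prob(G)$, let $\phi_y(g):=\int\phi_0(h^{-1}g)\,dm(y)(h)$ and
$$
\zeta(g,y):=(P_{gy}\phi_{gy})(g)^{1/2},\qquad
\psi(h,y):=\int\rho_y\,\big(P_y(h\phi_{h^{-1}y})\big)^{1/2}(P_y\phi_y)^{1/2}dg,
$$
where $h\phi:=\phi(h^{-1}\cdot)$. The function $\zeta$ is finite, and $\zeta(gt,y)=\zeta(g,y)$ for $t\in S_y$. Convolution on the right by $\phi_0$ does not increase $\|\cdot\|_{S_y}$. So~\eqref{eq:P} and the inequality $(\sqrt a-\sqrt b)^2\le|a-b|$ give
\begin{equation}\label{eq:psi}
0\le1-\psi(h,y)\le\tfrac12\|h\,m(h^{-1}y)-m(y)\|_{S_y}.
\end{equation}

For a vector $v\in\int^\oplus\HH_y\,d\mu(y)$, define
$$
\xi^v_y(g):=\zeta(g,y)D(g,y)^{1/2}U(g,y)^{-1}v(gy)\in\HH_y.
$$
By Lemma~\ref{lem:modular}, for almost every $y$ this function satisfies the equivariance condition in~\eqref{eq:ind} for $(S_y,\sigma_y)$. The cocycle identities give
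$$
\langle\xi^v_y(h^{-1}g),\xi^w_y(g)\rangle=\zeta(h^{-1}g,y)\zeta(g,y)D(g,y)\langle(u_hv)(gy),w(gy)\rangle.
$$
We integrate this against $\rho(g,S_y)\,dg\,d\mu(y)$ and take $gy$ as a new variable. For $h=e$ we get $\int\|\xi^v_y\|^2d\mu(y)=\|v\|^2$. For $f\in C_c(G\times Y)$ we get in the same way
$$
\int\langle\Ind(y,S_y,\sigma_y)(f)\xi^v_y,\xi^w_y\rangle\,d\mu(y)=\iint f(h,y)\psi(h,y)\langle(u_hv)(y),w(y)\rangle\,d\mu(y)\,dh.
$$
By coamenability and~\eqref{eq:psi} there is a sequence of maps $m$ along which $\psi\to1$ almost everywhere with respect to $dh\,d\mu(y)$. The right hand side then converges to $\langle L(f)v,w\rangle$ by dominated convergence. Using (I1) we conclude that
$$
\|L(f)\|\le\operatorname*{ess\,sup}_y\|\Ind(y,S_y,\sigma_y)(f)\|\le\sup_{\omega'\in\supp\Res L}\|(\Ind\omega')(f)\|.
$$
By Lemma~\ref{lem:res}(2) there is a point $\omega\in\supp\Res L$ with dense orbit. By Lemma~\ref{lem:continuity} all the representations $\Ind\omega'$ above are weakly contained in $\Ind\omega$.
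\end{proof}

\bigskip

\section{Isotropy fibers of intersections of induced ideals}\label{sec:fibers}

Let $X$ be a locally compact $G$-space. For $\Omega\subset\TT(X)$ put
$$
I(\Omega):=\bigcap_{\omega\in\Omega}\ker\Ind\omega\subset C_0(X)\rtimes G.
$$
We can now compute the isotropy fibers of such ideals. With a view to convergence of sequences, we allow a decreasing sequence of sets in place of a single one.

\begin{thm}\label{thm:fibers}
Assume $\Omega_1\supset\Omega_2\supset\dots$ are invariant subsets of $\TT(X)$ and the family of subgroups occurring in $\Omega_1$ is coamenable at infinity. Then, for $x\in X$ and $\pi\in\hat G_x$, the following are equivalent:
\begin{enumerate}
\item $I(\Omega_n)_x\subset\ker\pi$ for all $n$;
\item there is a triple $(x,S,\sigma)\in\bigcap_n\overline{\Omega_n}$ such that $\pi\prec\Ind^{G_x}_S\sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
That (2) implies (1) follows from Lemma~\ref{lem:continuity}, (I1) and~\eqref{eq:fiber}.

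Assume (1) and write $K:=G_x$. Choose a coamenable field $z\mapsto S_z$ over a compact space $Z$ whose range contains the subgroups occurring in $\Omega_1$. Consider the closed invariant set
$$
Y:=\{(x',z)\in X\times Z:S_z\subset G_{x'}\}
$$
with the field pulled back from $Z$. The projection $p\colon Y\to X$ is proper, so it defines a homomorphism $j\colon C_0(X)\rtimes G\to C_0(Y)\rtimes G$. Let $\tilde\Omega_n\subset\TT(Y)$ be the set of triples $(y,S_y,\sigma)$ such that $(p(y),S_y,\sigma)\in\Omega_n$. It projects onto $\Omega_n$, and $\Ind(y,S_y,\sigma)\circ j=\Ind(p(y),S_y,\sigma)$. Hence $j^{-1}(I(\tilde\Omega_n))=I(\Omega_n)$.

Let $\tilde I$ be the closure of $\bigcup_nI(\tilde\Omega_n)$. By (1), for $a\in C_0(X)\rtimes G$ we have
$$
\|j(a)+\tilde I\|=\lim_n\|j(a)+I(\tilde\Omega_n)\|=\lim_n\|a+I(\Omega_n)\|\ge\|\Ind(x,\pi)(a)\|.
$$
Thus $\Ind(x,\pi)$ is an irreducible representation of a C$^*$-subalgebra of $(C_0(Y)\rtimes G)/\tilde I$. By extending a pure state \cite[2.10.2]{Dix} we obtain an irreducible representation $L$ of $C_0(Y)\rtimes G$ that vanishes on $\tilde I$ and is such that $L\circ j$ contains $\Ind(x,\pi)$. By Lemma~\ref{lem:res}(1),
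\begin{equation}\label{eq:supp}
\supp\Res L\subset\bigcap_n\overline{\tilde\Omega_n}.
\end{equation}

The spectral projection of $L|_{C_0(Y)}$ corresponding to the invariant Borel set $p^{-1}(Gx)$ commutes with $L$ and is the identity on the space of $\Ind(x,\pi)$. So it equals $1$, that is, the measure $\mu$ in the disintegration of $L$ is concentrated on $p^{-1}(Gx)$. This allows us to give the orbit its homogeneous space topology. Namely, let
$$
Y':=\{(gK,z)\in G/K\times Z:S_z\subset gKg^{-1}\}.
$$
The map $(gK,z)\mapsto(gx,z)$ is a continuous equivariant bijection of $Y'$ onto $p^{-1}(Gx)$, hence a Borel isomorphism. Transporting the disintegration of $L$ we get a representation $L'$ of $C_0(Y')\rtimes G$. It generates the same von Neumann algebra as $L$, so it is irreducible. Since every Borel subset of $G/K$ is the preimage of a Borel subset of $X$, the restriction of $L'$ to $C_0(G/K)\rtimes G$ contains $\Ind(eK,\pi)$.

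By Proposition~\ref{prop:average} we have $L'\prec\Ind\omega$ for some $\omega\in\supp\Res L'$. After a translation we may assume that $\omega=((eK,z),S,\sigma)$, with $S=S_z\subset K$. Restricting to $C_0(G/K)\rtimes G$ and using (I1) we get
$$
\Ind(eK,\pi)\prec\Ind(eK,\Ind^K_S\sigma).
$$
Hence $\pi\prec\Ind^K_S\sigma$ by (I3).

Finally, the preimage of $\supp\Res L$ under the continuous map $Y'\times\hat\Sigma\to Y\times\hat\Sigma$ is closed and contains the supports of almost all integrands of $\Res L'$. It therefore contains $\omega$. By~\eqref{eq:supp} it follows that $(x,S,\sigma)\in\overline{\Omega_n}$ for all $n$.
\end{proof}

\bigskip

\section{Coamenability at infinity}\label{sec:infinity}

\subsection{A criterion}

We start by reducing coamenability of a field to a statement about stabilizers. The homomorphism $\varphi$ below will let us pass from algebraic groups to Lie groups, and the probability measures will take care of amenable extensions of subgroups.

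\begin{prop}\label{prop:criterion}
Assume $\varphi\colon G\to H$ is a continuous homomorphism of locally compact groups with closed image and amenable kernel, and $W$ is a compact $H$-space with locally closed orbits. Assume $W\to\Sub(H)$, $w\mapsto N_w$, is an equivariant Borel map such that $N_w\subset H_w$ and the groups $H_w/N_w$ are amenable. Let $Z\subset\Prob(W)\times\Sub(G)$ be a closed $G$-invariant set such that, for every $(\eta,S)\in Z$, the group $S$ fixes $\eta$ and
$$
N_w\subset\varphi(S)\quad\text{for all}\quad w\in\supp\eta.
$$
Then $(\eta,S)\mapsto S$ is a coamenable field over $Z$.
\end{prop}

Note that $N_w$ is normal in $H_w$ by equivariance. For the selection theorems used in the proof see \cite[12.17, 18.1 and~18.18]{Kec}.

\begin{proof}
Fix $\varpi\in\Prob(G\times Z)$ and $\eps>0$. Define $\varpi'\in\Prob(H\times W)$ by
$$
\int F\,d\varpi':=\iint F(\varphi(g),w)\,d\eta(w)\,d\varpi(g,\eta,S).
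$$
We first find a Borel map $m\colon W\to\Prob(H)$ such that
\begin{equation}\label{eq:H}
\int\|h\,m(h^{-1}w)-m(w)\|_{N_w}\,d\varpi'(h,w)<\eps.
\end{equation}

As the orbits are locally closed, there is a Borel set $W_0\subset W$ meeting each of them exactly once~\cite{Eff}. Choose a Borel map $a\colon W\to H$ such that $\tau(w):=a(w)^{-1}w\in W_0$. Let $(O_n)_n$ be an increasing sequence of relatively compact open sets covering $H$. Let $C_n$ be the set of triples $(M,N,\nu)\in\Sub(H)^2\times\Prob(H)$ such that $\nu(M)=1$ and $\|h\nu-\nu\|_N\le1/n$ for all $h\in M\cap O_n$. This set is closed by Lemma~\ref{lem:lsc}. For every $w$ it contains a triple $(H_w,N_w,\nu)$, by Reiter's property of $H_w/N_w$. The map $w\mapsto(H_w,N_w)$ is Borel. Hence, by the Jankov--von Neumann theorem, there are Borel maps $\nu_n\colon W_0\to\Prob(H)$ such that $(H_w,N_w,\nu_n(w))\in C_n$ for almost all $w\in W_0$ with respect to the image of $\varpi'$ under $(h,w)\mapsto\tau(w)$.

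Put $m_n(w):=a(w)\nu_n(\tau(w))$. The element $h':=a(w)^{-1}h\,a(h^{-1}w)$ lies in $H_{\tau(w)}$, and
$$
\|h\,m_n(h^{-1}w)-m_n(w)\|_{N_w}=\|h'\nu_n(\tau(w))-\nu_n(\tau(w))\|_{N_{\tau(w)}}.
$$
This tends to zero $\varpi'$-almost everywhere, so $m:=m_n$ satisfies~\eqref{eq:H} for large $n$.

\smallskip

Next we transfer measures from $H$ to $G$. Using Borel sections of $H\to\varphi(G)\backslash H$ and $G\to\varphi(G)$ we get a Borel map $\theta\colon H\to G$ such that $\theta(\varphi(g)h)^{-1}g\theta(h)\in\ker\varphi$ for all $g$ and $h$. Choose $\lambda_i\in\Prob(\ker\varphi)$ such that $\|d\lambda_i-\lambda_i\|\to0$ for all $d\in\ker\varphi$, and put $\kappa_i(h):=\theta(h)\lambda_i$. Then
\begin{equation}\label{eq:kappa}
\|g\kappa_i(h)-\kappa_i(\varphi(g)h)\|\to0\qquad(g\in G,\ h\in H).
\end{equation}
For a finite signed measure $\nu$ on $H$ put $\kappa_i(\nu):=\int\kappa_i(h)\,d\nu(h)$. We claim that
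\begin{equation}\label{eq:transfer}
\|g\kappa_i(\nu)-\kappa_i(\varphi(g)\nu)\|\to0,\qquad\limsup_i\|\kappa_i(\nu)\|_S\le\|\nu\|_N
\end{equation}
whenever $S\in\Sub(G)$, $N\in\Sub(H)$ and $N\subset\varphi(S)$. The first property follows by integrating~\eqref{eq:kappa}. For the second, let $r\colon H\to H$ be a Borel map that picks one representative in every coset $Nh$. For each $h$ we have $h=\varphi(t)r(h)$ for some $t\in S$, so $\|\kappa_i(h)-\kappa_i(r(h))\|_S\to0$ by~\eqref{eq:kappa}. Therefore $\|\kappa_i(\nu)-\kappa_i(r_*\nu)\|_S\to0$. As $\|\kappa_i(r_*\nu)\|\le\|r_*\nu\|=\|\nu\|_N$, the claim follows.

Now define $\tilde m_i\colon Z\to\Prob(G)$ by $\tilde m_i(\eta,S):=\int\kappa_i(m(w))\,d\eta(w)$. For $z=(\eta,S)$ we have
$$
\|g\,\tilde m_i(g^{-1}z)-\tilde m_i(z)\|_S\le\int\big\|g\kappa_i\big(m(\varphi(g)^{-1}w)\big)-\kappa_i(m(w))\big\|_S\,d\eta(w).
$$
The integrand is at most $2$. By~\eqref{eq:transfer}, for $w\in\supp\eta$ its upper limit is at most $\|\varphi(g)m(\varphi(g)^{-1}w)-m(w)\|_{N_w}$. By Fatou's lemma and~\eqref{eq:H}, the $\varpi$-integral of the left hand side is less than $\eps$ for large~$i$.
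\end{proof}

To check that a map $w\mapsto N_w$ is Borel it suffices to show that the set $\{w:N_w\cap O\ne\emptyset\}$ is Borel for every open $O\subset H$.

\subsection{Fixed points of semisimple groups at infinity}

Let $k$ be a field of characteristic zero with algebraic closure $\bar k$. Our varieties are reduced but possibly reducible, and we identify them with their sets of $\bar k$-points. We write $\Gr(V)$ for the disjoint union of the Grassmannians of a vector space $V$. We will use three known results.
\begin{enumerate}
\item[(A1)] The derived algebra of a linear Lie algebra is the Lie algebra of an algebraic group \cite[Corollary~7.9]{Bor}. In particular, over $\R$ the corresponding analytic subgroup is closed.
\item[(A2)] Let a linear algebraic $k$-group act on a projective $k$-variety, and let $\bX$ be a smooth dense invariant open $k$-subvariety. Then there is an equivariant $k$-morphism from a smooth projective variety $\bW$ onto the given one that is an isomorphism over $\bX$ and such that $\bW\setminus\bX$ is a divisor with simple normal crossings. This follows from functorial resolution and principalization \cite[Theorems~3.35, 3.36 and Proposition~3.9.1]{Kol}.
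\item[(A3)] If a reductive group $\bL$ acts on a smooth variety $\bW$, then the fixed point set $\bW^\bL$ is smooth and $T_w(\bW^\bL)=(T_w\bW)^\bL$ for $w\in\bW^\bL$, see~\cite{Fog,Ive}.
\end{enumerate}
Recall also that if $k$ is a local field, then the orbits of the $k$-points of a linear algebraic group on the $k$-points of a variety are locally closed \cite[Theorem~3.1.3]{Zim}.

The following lemma says that in a suitable compactification a semisimple group has no fixed points at infinity other than limits of fixed points in the interior.

\begin{lemma}\label{lem:resolution}
Assume a linear algebraic $k$-group $\bH$ acts on a projective $k$-variety $\bY$, and $\bX\subset\bY$ is an invariant locally closed $k$-subvariety. Then there are a smooth projective $\bH$-variety $\bW$, an equivariant morphism $q\colon\bW\to\bY$ and a dense invariant open subset $\bU\subset\bW$, all defined over $k$, such that
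\begin{enumerate}
\item $q$ maps $\bU$ bijectively onto $\bX$ and $\bU(k)$ onto $\bX(k)$;
\item for every connected semisimple $\bar k$-subgroup $\bL\subset\bH$, the set $\bU^\bL$ is Zariski dense in $\bW^\bL$.
\end{enumerate}
\end{lemma}

\begin{proof}
By repeatedly removing the smooth locus we decompose $\bX$ into finitely many smooth equidimensional invariant locally closed $k$-subvarieties. We can treat them separately and take the disjoint union of the results, so assume $\bX$ is one of them. Apply (A2) to the closure of $\bX$, and let $\bU$ be the preimage of $\bX$.

Take $w\in\bW^\bL$. By (A3), a unique irreducible component $\mathbf C$ of $\bW^\bL$ passes through $w$, and $T_w\mathbf C=(T_w\bW)^\bL$. Let $\bD$ be an irreducible component of $\bW\setminus\bU$ containing $w$. It is a smooth hypersurface, and it is $\bL$-invariant since $\bL$ is connected. As $\bL$ has no nontrivial characters, it acts trivially on the line $T_w\bW/T_w\bD$. By complete reducibility there is then an $\bL$-invariant tangent vector outside $T_w\bD$. Hence $\mathbf C\not\subset\bD$. Being irreducible, $\mathbf C$ is therefore not contained in $\bW\setminus\bU$, and $\mathbf C\cap\bU$ is dense in $\mathbf C$.
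\end{proof}

\subsection{Lie groups}

Let $\g$ be a real Lie algebra of dimension $n$. Denote by $\bA$ its algebraic group of automorphisms and by $\ga$ the Lie algebra of derivations. For a point $w$ of an $\bA$-variety we write $\ga_w$ for the Lie algebra of the stabilizer. Recall that a Lie algebra $\gp$ is called perfect if $[\gp,\gp]=\gp$.

\begin{prop}\label{prop:W}
There are a projective $\bA$-variety $\bW$ and an equivariant morphism $\bW\to\Gr(\g)$, $w\mapsto\gp_w$, both defined over $\R$, such that
\begin{enumerate}
\item for every $w\in\bW(\R)$, the space $\gp_w$ is a subalgebra of $\g$ and $\ad\gp_w$ is an ideal of $\ga_w$ with solvable quotient;
\item every perfect subalgebra of $\g$ equals $\gp_w$ for some $w\in\bW(\R)$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $n\ge1$. Let $R$ be the space of polynomials of degree at most $d:=n^{2n}$ on $\operatorname{End}(\g)$, with $\bA$ acting by left translations. Consider
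$$
\bX:=\{(E,\gp)\in\Gr(R)\times\Gr(\g):\gp\text{ is a subalgebra and }\ga_E=\ad\gp\}.
$$
This set is invariant and defined over $\R$. It is locally closed: being a subalgebra with $\ad\gp\subset\ga_E$ is a closed condition, and the inequality $\dim\ad\gp\ge\dim\ga_E$ is an open one.

We claim that every perfect subalgebra $\gp\subset\g$ occurs in a real point of $\bX$. By (A1), $\ad\gp$ is the Lie algebra of a connected algebraic $\R$-subgroup $\bP\subset\bA$. The radical of a perfect linear Lie algebra consists of nilpotent operators, and a complex semisimple linear Lie algebra is spanned by nilpotent operators. So $\ad\gp_\C$ has a basis $e_1,\dots,e_r$ of nilpotent operators, with $r\le n$. The map
$$
(t_1,\dots,t_r)\mapsto\exp(t_1e_1)\cdots\exp(t_re_r)
$$
is polynomial of degree at most $n^2$ and has dense image in $\bP$. By B\'ezout's theorem the closure of $\bP$ in $\operatorname{End}(\g_\C)$ has degree at most $d$. It is therefore the common zero set of polynomials of degree at most $d$, see \cite[Proposition~3]{Hei}. Let $E\subset R$ be the space of such polynomials vanishing on $\bP$. It is defined over $\R$ and stable under $\bP$. If $a\in\bA$ stabilizes $E$, then $f(a^{-1})=(af)(1)=0$ for all $f\in E$, so $a\in\bP$. Thus $(E,\gp)\in\bX(\R)$, proving the claim.

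Apply Lemma~\ref{lem:resolution} to $\bX$, and let $\gp_w$ be the second coordinate of $q(w)$. Then (2) holds. It suffices to prove the complexified version of (1) for all complex points $w$. For $w\in\bU$ we have $\ga_w=\ad\gp_w$. By density of $\bU$, for every $w$ the space $\gp_w$ is a subalgebra and the vector fields defined by $\ad\gp_w$ vanish at $w$, that is, $\ad\gp_w\subset\ga_w$. By equivariance $\ga_w$ preserves $\gp_w$, so $\ad\gp_w$ is an ideal of $\ga_w$.

It remains to show that $\ad\gp_w$ contains a Levi subalgebra $\gl$ of $\ga_w$. Let $\bL\subset\bA$ be the connected semisimple subgroup with Lie algebra $\gl$, and let $\gm:=\ad^{-1}(\gl)\subset\g_\C$. The point $w$ lies in the closure of $\bU^\bL$. For $w'\in\bU^\bL$ we have $\gl\subset\ad\gp_{w'}$. Hence $\ad\gm=\gl$, and $\gm$ is contained in the sum of $\gp_{w'}$ and the center of $\g_\C$. It follows that $[\gm,\gm]\subset\gp_{w'}$. This is a closed condition on $w'$, so $[\gm,\gm]\subset\gp_w$ and $\gl=\ad[\gm,\gm]\subset\ad\gp_w$.
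\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\g$ be the Lie algebra of $G$. With $\bW$ as in Proposition~\ref{prop:W}, put $W:=\bW(\R)$ and $A:=\bA(\R)$. We will apply Proposition~\ref{prop:criterion}.

The group $\Ad G$ need not be closed in $A$, and we first correct this. Let $A_1\subset A$ be the analytic subgroup with Lie algebra $\ad[\g,\g]$. It is normal, closed by (A1), and contained in $\Ad G$. The closed normal subgroup $G_1:=\Ad^{-1}(A_1)$ contains $[G^\circ,G^\circ]$, so $G/G_1$ is amenable. Put
$$
H:=A\times G/G_1,\qquad\varphi(g):=(\Ad g,gG_1).
$$
The kernel of $\varphi$ is $\ker\Ad$. It is amenable, since it meets $G^\circ$ in the center of $G^\circ$ and $G/G^\circ$ is amenable. The image of $\varphi$ is closed. Indeed, if $\varphi(g_i)$ converges, we can write $g_i=g_i'g_i''$ with $g_i'$ convergent and $g_i''\in G_1$. Then $\varphi(g_i'')$ converges in the closed subgroup $A_1\times\{e\}=\varphi(G_1)$.

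Let $H$ act on $W$ through $A$. For $w\in W$, let $P_w\subset G$ be the subgroup generated by $\exp\gp_w$, and put
$$
N_w:=\varphi([P_w,P_w])\subset A\times\{e\}.
$$
This is the analytic subgroup with Lie algebra $\ad[\gp_w,\gp_w]$. So it is closed by (A1), contained in $H_w$, and depends $H$-equivariantly on $w$. Its elements are images of words in exponentials of elements of $\gp_w$, and $\gp_w$ depends continuously on $w$. Hence $\{w:N_w\cap O\ne\emptyset\}$ is open for every open $O\subset H$, and $w\mapsto N_w$ is Borel. The real algebraic group $A_w$ has finitely many components, and $\ga_w/\ad[\gp_w,\gp_w]$ is solvable. Therefore $H_w/N_w=A_w/N_w\times G/G_1$ is amenable.

Now let
$$
Z:=\{(\eta,S)\in\Prob(W)\times\Sub(G): S\text{ fixes }\eta\text{ and }\exp\gp_w\subset S\text{ for all }w\in\supp\eta\}.
$$
This set is $G$-invariant. To see that it is closed, assume $Z\ni(\eta_i,S_i)\to(\eta,S)$. Clearly $S$ fixes $\eta$. Given $w\in\supp\eta$ and $\xi\in\gp_w$, there are $w_i\in\supp\eta_i$ and $\xi_i\in\gp_{w_i}$ such that $w_i\to w$ and $\xi_i\to\xi$, whence $\exp\xi=\lim_i\exp\xi_i\in S$. By Proposition~\ref{prop:criterion}, $(\eta,S)\mapsto S$ is a coamenable field over the compact space $Z$.

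Finally, assume $S\subset G$ is a closed subgroup with $S/S^\circ$ amenable. Let $\gp$ be the last term of the derived series of its Lie algebra. It is perfect and $\Ad S$-invariant, so $F:=\{w\in W:\gp_w=\gp\}$ is a nonempty compact $S$-invariant set. As $\ad\gp\subset\ga_w$ for $w\in F$, the kernel of the action of $S$ on $F$ contains $\exp\gp$. The quotient of $S$ by this kernel has solvable identity component and amenable group of components, so it is amenable. Hence $F$ carries an $S$-invariant probability measure $\eta$, and then $(\eta,S)\in Z$.
\end{proof}

\subsection{\texorpdfstring{$p$}{p}-adic groups}

Over a nonarchimedean field a Lie algebra does not determine a subgroup, and we use unipotent elements instead.

\begin{thm}\label{thm:padic}
Assume $k$ is a finite extension of $\Q_p$ and a linear algebraic $k$-group $\bG\subset\mathrm{GL}_n$ acts on a projective $k$-variety $\bY$. Then the family of stabilizers in $G:=\bG(k)$ of the points of $\bY(k)$ is coamenable at infinity.
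\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:resolution} to the locally closed subvariety $\{(y,\gs):\gs=\g_y\}$ of $\bY\times\Gr(\g)$, and let $\gs_w$ be the second coordinate of $q(w)$. Then $\gs_w=\g_w$ for $w\in\bU$. Hence, for all $w\in\bW$, we have $\gs_w\subset\g_w$ by density of $\bU$, and $\gs_w$ contains every semisimple subalgebra of $\g_w$ by part (2) of the lemma.

For $w\in W:=\bW(k)$, let $N_w\subset G_w$ be the closed subgroup generated by the elements $\exp\xi$, where $\xi$ runs through the nilpotent $k$-rational matrices in $\gs_w$. The map $w\mapsto N_w$ is equivariant. For open $O\subset G$, the set $\{w:N_w\cap O\ne\emptyset\}$ is a countable union of projections of locally closed subsets of the spaces $W\times\g(k)^r$. So it is $\sigma$-compact, and the map is Borel.

Let $\bQ$ be the quotient of the algebraic identity component $\bG_w^\circ$ by its radical. The homomorphism $\bG_w^\circ(k)\to\bQ(k)$ is open and has solvable kernel. Since $\gs_w$ contains a Levi subalgebra of $\g_w$ defined over $k$, the image of $N_w$ contains the subgroup $\bQ(k)^+$ generated by the unipotent elements. This subgroup is closed, normal and cocompact in $\bQ(k)$, see \cite[Theorem~I.2.3.1]{Mar}. Therefore $\bG_w^\circ(k)/N_w$ has a closed solvable normal subgroup with compact quotient. It follows that $G_w/N_w$ is amenable.

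Let $Z$ be the closure of $\{(w,G_w):w\in\bU(k)\}$ in $W\times\Sub(G)$, where we identify points of $W$ with Dirac measures. All the stabilizers in the statement occur in $Z$. By Proposition~\ref{prop:criterion}, applied to the identity map of $G$, it remains to show that $N_w\subset S$ for $(w,S)\in Z$.

Choose $w_i\in\bU(k)$ such that $(w_i,G_{w_i})\to(w,S)$. Let $\xi\in\gs_w$ be nilpotent and $k$-rational, and choose $k$-rational $\xi_i\in\g_{w_i}$ converging to $\xi$. There is an ultrametric norm on $k^n$ for which $\|\xi\|<|p|^2$. Then, for large $i$, the series $\exp(t\xi_i)$ converges for $|t|\le1$, and $\exp\xi_i\to\exp\xi$. A polynomial vanishing on $\bG_{w_i}$ vanishes at $\exp(t\xi_i)$ for small $t$, hence for all $|t|\le1$ by the identity theorem for power series. Thus $\exp\xi_i\in G_{w_i}$, and therefore $\exp\xi\in S$.
\end{proof}

\bigskip

\section{Dual spaces and ideals}\label{sec:duals}

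We are now in a position to prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If (B) holds, then by Lemma~\ref{lem:continuity} and (I1) the representation $\Ind(x,\pi)$ lies in the closure of every subsequence of $(\Ind(x_n,\pi_n))_n$. So the sequence converges to it.

Conversely, assume $\Ind(x_n,\pi_n)\to\Ind(x,\pi)$. As the same is true for every subsequence, it suffices to find one subsequence as in (B). Let $\Omega_n$ be the union of the orbits of the triples $(x_i,G_{x_i},\pi_i)$, $i\ge n$. Then $I(\Omega_n)_x\subset\ker\pi$ for all $n$ by~\eqref{eq:fiber}. The family of stabilizers is coamenable at infinity by Theorem~\ref{thm:C} in case (i) and by Theorem~\ref{thm:padic} in case (ii). Hence Theorem~\ref{thm:fibers} gives a triple $(x,S,\sigma)\in\bigcap_n\overline{\Omega_n}$ such that $\pi\prec\Ind^{G_x}_S\sigma$. Since $\TT(X)$ is second countable, this triple is a limit of translates of a subsequence.
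\end{proof}

We can also say exactly which families of ideals arise as isotropy fibers.

\begin{cor}\label{cor:ideals}
In the setting of Theorem~\ref{thm:A}, assume that the orbits are locally closed. Then $I\mapsto(I_x)_{x\in X}$ is a bijection between the ideals of $C_0(X)\rtimes G$ and the invariant families of ideals $J_x\subset C^*(G_x)$ such that the set
$$
C:=\{(x,S,\sigma)\in\TT(X):J_x\subset\ker\Ind^{G_x}_S\sigma\}
$$
is closed in $\TT(X)$.
\end{cor}

\begin{proof}
The map is injective by (I2) and~\eqref{eq:fiber}. For $J_x=I_x$ we have $C=\{\omega:I\subset\ker\Ind\omega\}$, which is closed by Lemma~\ref{lem:continuity}. Conversely, given an invariant family with $C$ closed, let $\Omega\subset C$ consist of the triples with $S=G_x$, and put $I:=I(\Omega)$. Then $I_x\subset J_x$ by~\eqref{eq:fiber}. If $\pi\in\hat G_x$ vanishes on $I_x$, then by Theorem~\ref{thm:fibers} we have $\pi\prec\Ind^{G_x}_S\sigma$ for some $(x,S,\sigma)\in\overline\Omega\subset C$, so $\pi$ vanishes on $J_x$. Hence $I_x=J_x$.
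\end{proof}

For group extensions we need one more lemma.

\begin{lemma}\label{lem:stabilizers}
Assume a Lie group $G$ with $G/G^\circ$ amenable acts continuously by automorphisms on a locally compact abelian group $B$. Then $G_b/G_b^\circ$ is amenable for every $b\in B$.
\end{lemma}

\begin{proof}
As $G_b/(G_b\cap G^\circ)$ is a subgroup of $G/G^\circ$, we may assume that $G$ is connected.

Consider first the case where $B$ is a vector space, so the action is a representation $r\colon G\to\mathrm{GL}(B)$. By (A1), $E:=[r(G),r(G)]$ is the identity component of a real algebraic group, so $E_b$ has finitely many components. The group of components of $\ker r$ is a discrete normal subgroup of the connected group $G/(\ker r)^\circ$, hence it is abelian. It follows that the group of components of $R:=r^{-1}(E_b)$ is virtually abelian. As $R$ contains $[G_b,G_b]$, the group $G_b/R^\circ$ is amenable, and so is its quotient $G_b/G_b^\circ$.

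In general, let $T$ be the maximal compact subgroup of $B^\circ$, so that $B^\circ/T$ is a vector space. Being connected, $G$ acts trivially on the totally disconnected groups $B/B^\circ$ and $\hat T$, hence also on $T$. It therefore acts on $(b+B^\circ)/T$ by affine transformations. The stabilizer $G'$ of $b+T$ is then the stabilizer of a vector in a linear representation, so $G'/G'^\circ$ is amenable by the first case. The map $g\mapsto gb-b$ is a homomorphism $G'\to T$ with kernel $G_b$. Thus the closure $Q$ of $[G'^\circ,G'^\circ]$ is contained in $G_b^\circ$. The group $G'/Q$ is amenable, hence so are its closed subgroup $G_b/Q$ and the quotient $G_b/G_b^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A representation of $G$ and its restriction to $N$ form a covariant pair for the action of $G$ on $C^*(N)=C_0(\hat N)$. This makes $C^*(G)$ a quotient of $C_0(\hat N)\rtimes G$ and identifies $\hat G$ with a closed subspace of the spectrum of the crossed product. In the realization~\eqref{eq:ind} of $\Ind^G_{G_\chi}\pi$, an element $t\in N$ acts by multiplication by the function $g\mapsto\chi(g^{-1}tg)=(g\chi)(t)$. So $\Ind^G_{G_\chi}\pi$ corresponds to $\Ind(\chi,\pi)$.

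It remains to check that Theorem~\ref{thm:A} applies to $X=\hat N$. For Lie groups this is Lemma~\ref{lem:stabilizers}. In the $p$-adic case, the exponential map and a nontrivial character of $k$ identify $\hat N$ equivariantly with the dual $\mathfrak n^*$ of the Lie algebra of $N$, which is an invariant open subset of the projective space of $\mathfrak n^*\oplus k$.
\end{proof}

The assumptions on the groups of components cannot be dropped. The following examples are modelled on the construction of Higson, Lafforgue and Skandalis~\cite{HLS}.

\begin{example}\label{ex:tower}
Let $\Gamma$ be a cocompact lattice in $G=\mathrm{PSL}_2(\R)$, and let $(\Gamma_n)_n$ be a decreasing sequence of finite index normal subgroups of $\Gamma$ with trivial intersection. Let $X$ be the one-point compactification of $\bigsqcup_nG/\Gamma_n$, and put $x_n:=e\Gamma_n$. Write $1$ for the trivial representation of any group. The states defined by the constant unit vectors in $L^2(G/\Gamma_n)$ show that $\Ind(x_n,1)\to\Ind(\infty,1)$. On the other hand, all conjugates of $\Gamma_n$ are obtained using elements of a fixed compact set, so $g_n\cdot\Gamma_n\to\{e\}$ for any $g_n\in G$. As $1$ is not weakly contained in the regular representation of $G$, condition (B) fails.\ee
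\end{example}

\begin{example}\label{ex:discrete}
With $\Gamma$ and $\Gamma_n$ as above, consider the discrete group $G:=N\rtimes\Gamma$, where $N:=\bigoplus_n\bigoplus_{\Gamma/\Gamma_n}\Z/2\Z$. Let $\chi_n$ be the character of $N$ that is nontrivial only on the summand indexed by the coset $\Gamma_n\in\Gamma/\Gamma_n$. Let $\pi_n$ be its extension to $G_{\chi_n}=N\rtimes\Gamma_n$ that is trivial on $\Gamma_n$. The representations $\Ind^G_{G_{\chi_n}}\pi_n$ have nonzero $\Gamma$-invariant vectors, and each element of $N$ acts trivially in all but finitely many of them. So they converge to $1$. But the only limit of translates of the pairs $(G_{\chi_n},\pi_n)$ along a subsequence is $(N,1)$, and $1\not\prec\Ind^G_N1$.\ee
\end{example}

In the last example $N$ is not regularly embedded, so the following remains open.

\begin{question}\label{que}
Does the conclusion of Theorem~\ref{thm:B} hold for every locally compact group with a regularly embedded closed abelian normal subgroup? In particular, does it hold for algebraic groups over local fields of positive characteristic?
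\end{question}

In positive characteristic our proof of Lemma~\ref{lem:resolution} breaks down, since it uses both resolution of singularities and complete reducibility.

\bigskip

\end{document}
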